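\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[3D Hall-MHD with Joule heating]{On the global regularity of the 3D Hall-MHD equations with Joule heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible Hall-MHD equations in $\RR^3$ are studied with a resistivity and a viscosity proportional to $\theta^\alpha$, $\frac13\le\alpha\le\frac12$. At each instant the temperature $\theta$ balances heat conduction against Joule and viscous heating. Under an explicit inequality between the physical constants, which does not involve the data, every initial condition of finite energy gives a unique global solution that is smooth in space for positive times. The Hall term is absorbed by the Ohmic dissipation through a Hardy inequality for the curl. For electron MHD the solutions form a contraction semigroup in $L^2$, and the underlying estimate fails for $\alpha<\frac13$.
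\end{abstract}
\maketitle

\section{Introduction}

In Hall magnetohydrodynamics, the velocity $u$ of an incompressible plasma and its magnetic field $B$ evolve according to
\begin{equation}\label{iso}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+J\times B,\\
&\partial_tB+\curl\big(\eta J+h\,J\times B-u\times B\big)=0,\qquad \dv u=\dv B=0.
\end{aligned}
\end{equation}
Here $J=\curl B$ is the current, $p$ the pressure, $\nu$ the viscosity, $\eta$ the resistivity and $h$ the Hall constant. Keeping only the second equation, with $u=0$, gives electron MHD. The Hall term $h\curl(J\times B)$ is of the same order as the magnetic diffusion and dominates it where $h|B|\gg\eta$. The energy gives no control of this ratio.

Global weak solutions of \eqref{iso} were constructed in \cite{ADFL,CDL}. Smooth solutions exist for a short time, and for all times when the data are small \cite{CDL,DT} or have a special structure \cite{BKS,Zh}; continuation criteria can be found in \cite{DO}. As far as we know, global regularity for general data is open, even for electron MHD and even for fields depending on two variables (see \cite{RY}). The global regularity results for arbitrary three-dimensional data that we are aware of change the order of the equations. For instance, R.~Wan \cite{Wan} uses the dissipations $(-\Delta)^{5/4}u$ and $(-\Delta)^{7/4}B$.

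System \eqref{iso} discards the heat produced by the current, although in many media this heat raises the resistivity. The coupling between Hall drift and temperature is central to models of neutron star crusts \cite{PV}, and in weakly ionized disks the resistivity grows like the square root of the temperature at fixed ionization \cite{BT}. Without the Hall term, Joule heating and viscous heating have been studied in \cite{Yin} and \cite{BFM} respectively. The work closest to ours is that of A.~Tarfulea \cite{Tar}, who used the growth of the viscosity with the temperature as a regularizing mechanism for the Navier-Stokes equations. He obtained a priori bounds on a weighted enstrophy for large data when the conductivity is large enough compared with the viscosity. In the incompressible case these bounds are conditional on a Muckenhoupt estimate for the temperature.

\medskip

We ask whether Joule heating can prevent the singularities that the Hall term might create, and we show that it does when heat diffuses instantaneously. The model, posed on $(0,\infty)\times\RR^3$, is
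\begin{equation}\label{HM}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\dv\big(2\nu(\theta)Du\big)+J\times\bB,\\
&\partial_tB+\curl\big(\eta(\theta)J+h\,J\times\bB-u\times\bB\big)=0,\qquad \dv u=\dv B=0,\\
&-\Delta\theta=2\nu(\theta)|Du|^2+\eta(\theta)|J|^2,\qquad \theta\to\theta_\infty>0\ \text{ as }|x|\to\infty.
\end{aligned}
\end{equation}
The matrix $Du$ is the symmetric part of $\nabla u$. The total magnetic field is $\bB=\bar B+B$, where $\bar B$ is an arbitrary constant vector, and
\begin{equation}\label{laws}
\eta(\theta)=\eta_0\theta^\alpha,\qquad \nu(\theta)=m\,\eta(\theta),\qquad \eta_0>0,\quad m>0,\quad h\ge0 .
\end{equation}
The last line of \eqref{HM} is the heat equation with negligible heat capacity. A conductivity that depends on the temperature is covered by a change of unknown (section \ref{examples}). The equations remain of second order, and the stress and Ohm's law remain linear in $Du$ and $J$.

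Our main result, Theorem \ref{main}, states that if
\[
\tfrac13\le\alpha\le\tfrac12\qquad\text{and}\qquad h^2<\alpha\,\eta_0^3\,\theta_\infty^{3\alpha-1},
\]
then \eqref{HM} is globally well posed and regular for all divergence-free $(u_0,B_0)\in L^2$. Nothing is assumed on the size of $u_0$, $B_0$ or $\bar B$, so the ratio $h|\bB|/\eta$ may be arbitrarily large. To our knowledge, this is the first global regularity theorem for arbitrary data in a three-dimensional Hall model with second order dissipation. It does not decide the isothermal problem \eqref{iso}. We also leave open the case of a positive heat capacity, and that of constants violating the above inequality.

The exponent $\frac13$ has a simple explanation. If $B$ varies by an amount $\beta$ across a ball, the heat equation gives $\theta\sim\eta\beta^2$ there, whatever the radius. Hence $h\beta\lesssim\eta$ as soon as $h^2\theta\lesssim\eta^3$. The rigorous form of this remark is the inequality
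\begin{equation}\label{intro-hardy}
\int\eta(\theta)\eta'(\theta)|J|^2|b|^2\,dx\le\int\eta(\theta)|\curl b|^2\,dx,\qquad \dv b=0 .
\end{equation}
Once it is known, the Hall term can be treated like the convective term of the Brinkman-Forchheimer equations, which a weighted dissipation absorbs by Young's inequality \cite{BTZ,HR}. As in \cite{HR}, the critical exponent comes with an inequality between the coefficients. The resulting estimate is a local monotonicity property in the sense of \cite{MS}.

\smallskip

Section \ref{setting} expresses the temperature in terms of $(u,B)$, proves \eqref{intro-hardy} and deduces a one-sided bound for the linearized equations. In section \ref{global} this bound is applied to the derivatives of a Galerkin approximation with respect to space, time and the initial condition. This gives the main theorem, which is followed by examples. Section \ref{electron} concerns electron MHD. The higher order Sobolev estimates, which are of a standard type, are proved in the appendix.

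\section{The functional setting}\label{setting}

\subsection{Notation}

Integrals without a domain are taken over $\RR^3$. We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the $L^2$ scalar product, and $C_0$ for the space of continuous functions vanishing at infinity. For an integer $s\ge0$, let $V^s$ be the space of pairs $U=(u,B)$ of divergence-free fields in $H^s(\RR^3)$. Set $V=V^0$ and $V^\infty=\bigcap_sV^s$. A second element of these spaces is always written $\Phi=(v,b)$, with $j=\curl b$. We put
\begin{equation}\label{G}
GU=\big(\sqrt{2m}\,Du,\ \curl B\big),\quad\text{so that}\quad \|GU\|_2^2=m\|\nabla u\|_2^2+\|\nabla B\|_2^2 .
\end{equation}
The heat source in \eqref{HM} is then $\eta(\theta)|GU|^2$. Positive constants $c,C$ may depend on $\alpha,\eta_0,m,h,\theta_\infty,\bar B$ and may change from line to line.

Let $\cN f=(4\pi|x|)^{-1}*f$. This operator is bounded from $L^1\cap L^2$ to $C_0$, and $\|\nabla\cN f\|_{H^1}\le C\|f\|_{L^1\cap L^2}$. Moreover,
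\begin{equation}\label{weakN}
\int\nabla\cN f\cdot\nabla\varphi=\int f\varphi\qquad\text{for }\varphi\in C_0\text{ with }\nabla\varphi\in L^2 .
\end{equation}
Since $\dv(x/|x|)=2/|x|$, an integration by parts gives $\int|\Phi(x)|^2|x-y|^{-1}dx\le\|\Phi\|_2\|\nabla\Phi\|_2$ for every $y$. Therefore
\begin{equation}\label{coulomb}
\int|\cN f|\,|\Phi|^2\le\frac1{4\pi}\|f\|_1\|\Phi\|_2\|\nabla\Phi\|_2 .
\end{equation}
We also use the Moser inequalities \cite[Chapter 13]{Tay}. For $k\ge1$, $|\gamma|\le k$ and $\theta_\infty\le\theta\le M$, they read
\begin{align}
\|fg\|_{H^k}&\le C\big(\|f\|_\infty\|g\|_{H^k}+\|\nabla f\|_{H^{k-1}}\|g\|_\infty\big),\label{prod}\\
\|\partial^\gamma(fg)-f\partial^\gamma g\|_2&\le C\big(\|\nabla f\|_\infty\|g\|_{H^{k-1}}+\|\nabla f\|_{H^{k-1}}\|g\|_\infty\big),\label{comm}\\
\|\nabla\eta(\theta)\|_{H^{k-1}}&\le C(M)\|\nabla\theta\|_{H^{k-1}}.\label{comp}
\end{align}

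\subsection{The temperature}

The heat equation in \eqref{HM} is a sublinear elliptic equation. We solve it by a classical contraction argument in Thompson's metric \cite{Th}.

\begin{lemma}\label{temp}
Let $0\le\alpha<1$.

(i) For $U\in V^2$ there is a unique positive function $\theta=\Theta(U)\in\theta_\infty+C_0$ such that
\begin{equation}\label{fix}
\theta=\theta_\infty+\cN\big(\eta(\theta)|GU|^2\big).
\end{equation}
It satisfies $\theta_\infty\le\theta\le C\big(1+\|U\|_{H^2}^{2/(1-\alpha)}\big)$.

(ii) The map $\Theta$ is $C^1$ from $V^2$ to $\theta_\infty+C_0$, and $\psi=\Theta'(U)\Phi$ solves
\begin{equation}\label{psi}
\psi=\cN\big(\eta'(\theta)|GU|^2\psi+2\eta(\theta)\,GU\cdot G\Phi\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $g=|GU|^2$. Since $H^1\subset L^4$, we have $\|g\|_{L^1\cap L^2}\le C\|U\|_{H^2}^2$. Every positive solution of \eqref{fix} lies in the set $\{\theta\in\theta_\infty+C_0:\theta\ge\theta_\infty\}$, which is complete for the distance $d(\theta,\tilde\theta)=\|\log(\theta/\tilde\theta)\|_\infty$. The right hand side of \eqref{fix} defines a map $\mathcal T$ from this set to itself. If $\theta\le e^{r}\tilde\theta$ with $r\ge0$, then $\mathcal T\theta\le e^{\alpha r}\mathcal T\tilde\theta$. Thus $\mathcal T$ is a contraction of ratio $\alpha$ and has a unique fixed point. The upper bound follows from $\|\theta\|_\infty\le\theta_\infty+\eta_0\|\theta\|_\infty^\alpha\|\cN g\|_\infty$.

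(ii) The right hand side of \eqref{fix} is a $C^1$ function of $(U,\theta)$ on the open set where $\inf\theta>0$. Its derivative in $\theta$ is $L\psi=\cN(\eta'(\theta)g\psi)$. At the fixed point, the identity $\theta\eta'(\theta)=\alpha\eta(\theta)$ gives
\[
|L\psi|\le\alpha\|\psi/\theta\|_\infty\,\cN(\eta(\theta)g)\le\alpha\|\psi/\theta\|_\infty\,\theta .
\]
So $L$ has norm at most $\alpha<1$ for the equivalent norm $\|\psi/\theta\|_\infty$ on $C_0$. The implicit function theorem applies.
\end{proof}

From now on $\theta=\Theta(U)$, and $\eta$ stands for $\eta(\theta)$. The total dissipation is
\[
\cD(U)=\int\eta\,|GU|^2\ \ge\ c\|\nabla U\|_2^2 .
\]
For $U\in V^2$, define $F(U)\in(V^1)^*$ by
\begin{align}
(F(U),\Phi)&=-\int\eta\,GU\cdot G\Phi-h\int(J\times\bB)\cdot j+Q(U,\Phi),\label{F}\\
Q(U,\Phi)&=\int(J\times\bB-u\cdot\nabla u)\cdot v+\int(u\times\bB)\cdot j .\notag
\end{align}
After elimination of the pressure, \eqref{HM} becomes $\partial_tU=F(U)$. By Lemma \ref{temp}, the map $F:V^2\to(V^1)^*$ is $C^1$ and bounded on bounded sets. It commutes with translations, and
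\begin{equation}\label{en}
(F(U),U)=-\cD(U).
\end{equation}
The next lemma is proved in the appendix. It shows in particular that $\theta$ is smooth, with bounded derivatives, when $U\in V^\infty$.

\begin{lemma}\label{reg}
Let $0\le\alpha<1$, let $s\ge2$, and let $U\in V^\infty$ satisfy $\|U\|_{H^s}\le M$. Then
\[
\|\nabla\eta\|_{H^s}\le C(s,M)\big(1+\|\nabla U\|_\infty\big),\qquad \|F(U)\|_{H^{s-2}}\le C(s,M).
\]
\end{lemma}

Except in Proposition \ref{sharp}, the following hypothesis is in force in the rest of the paper.

\smallskip
\noindent\textbf{Condition (C).} The constants in \eqref{HM} and \eqref{laws} satisfy
\[
\tfrac13\le\alpha\le\tfrac12,\qquad h^2<K:=\alpha\,\eta_0^3\,\theta_\infty^{3\alpha-1}.
\]

\begin{defn}
A \emph{regular solution} of \eqref{HM} with initial condition $U_0\in V$ is a function $U\in C([0,\infty);V)$ which belongs to $C^1((0,\infty);V^s)$ for every $s$, and which satisfies $U(0)=U_0$ and $\partial_tU=F(U)$ for $t>0$.
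\end{defn}

With $\theta=\Theta(U)$ and the associated pressure, a regular solution satisfies \eqref{HM} classically for $t>0$.

\subsection{Estimates of the nonlinear terms}

We begin with the Hardy inequalities. The first step of the proof is the usual ground state substitution. The second one replaces the full gradient by the curl or by the symmetric gradient.

\begin{lemma}\label{hardy}
Let $U\in V^\infty$ and set $W=-\Delta\eta-|\nabla\eta|^2/\eta$. Then
\begin{equation}\label{W}
W\ge\eta\,\eta'(\theta)|GU|^2\ge K\,\frac{|GU|^2}{\eta}.
\end{equation}
Furthermore, every divergence-free field $\phi\in\bigcap_sH^s$ satisfies
\begin{equation}\label{H}
\int W|\phi|^2\le\int\eta|\curl\phi|^2,\qquad \int W|\phi|^2\le\frac83\int\eta|D\phi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Delta\theta=\eta|GU|^2$, the chain rule gives
\[
W=\eta\,\eta'(\theta)|GU|^2+\alpha(1-2\alpha)\,\eta\,\frac{|\nabla\theta|^2}{\theta^2}.
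\]
The last term is nonnegative because $\alpha\le\frac12$. Also $\eta^2\eta'(\theta)=\alpha\eta_0^3\theta^{3\alpha-1}\ge K$, because $\alpha\ge\frac13$ and $\theta\ge\theta_\infty$. This proves \eqref{W}.

Set $X=\int W|\phi|^2$ and $Z=\int\eta^{-1}|\nabla\eta|^2|\phi|^2$. An integration by parts gives $\int\nabla\eta\cdot\nabla|\phi|^2=X+Z$. Hence
\begin{equation}\label{H0}
0\le\int\eta^3\Big|\nabla\Big(\frac\phi\eta\Big)\Big|^2=\int\eta|\nabla\phi|^2-(X+Z)+Z=\int\eta|\nabla\phi|^2-X .
\end{equation}
As $\dv\phi=0$, we have
\[
I:=\int\eta\sum_{i,k}\partial_i\phi_k\,\partial_k\phi_i=-\int\nabla\eta\cdot(\phi\cdot\nabla\phi),
\]
and
\begin{equation}\label{H1}
\int\eta|\nabla\phi|^2=\int\eta|\curl\phi|^2+I=2\int\eta|D\phi|^2-I .
\end{equation}
The identity $\phi\cdot\nabla\phi=\frac12\nabla|\phi|^2+\curl\phi\times\phi$ and Young's inequality yield
\[
I\le-\frac{X+Z}2+\frac Z2+\frac12\int\eta|\curl\phi|^2 .
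\]
With \eqref{H0} and \eqref{H1} this gives $X\le\frac32\int\eta|\curl\phi|^2-\frac12X$, which is the first inequality in \eqref{H}. In the same way, the identity $\phi\cdot\nabla\phi=2(D\phi)\phi-\frac12\nabla|\phi|^2$ yields
\[
-I\le-\frac{X+Z}2+\frac Z2+2\int\eta|D\phi|^2 .
\]
Hence $X\le4\int\eta|D\phi|^2-\frac12X$, which is the second one.
\end{proof}

Linearizing the diffusion produces a term coming from the variation of the temperature. It turns out to have a good sign.

\begin{lemma}\label{sign}
For $U,\Phi\in V^\infty$ and $\psi=\Theta'(U)\Phi$, we have
\[
\int\eta'(\theta)\,\psi\,GU\cdot G\Phi\ge0 .
\]
\end{lemma}

\begin{proof}
Let $f=\eta|GU|^2$ and $y=\psi/\theta$. Both $y$ and $y^2$ belong to $C_0$ and have a square integrable gradient. Apply \eqref{weakN} to \eqref{psi} with $\varphi=y$, and to \eqref{fix} with $\varphi=y^2$:
\[
\int\nabla\psi\cdot\nabla y=\alpha\int fy^2+2\int y\,\eta\,GU\cdot G\Phi,\qquad \int\nabla\theta\cdot\nabla(y^2)=\int fy^2 .
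\]
Since $\nabla\psi\cdot\nabla y=\theta|\nabla y|^2+\frac12\nabla\theta\cdot\nabla(y^2)$ and $\eta'(\theta)\psi=\alpha\eta y$, we obtain
\[
\int\eta'(\theta)\,\psi\,GU\cdot G\Phi=\frac\alpha2\int\theta|\nabla y|^2+\frac\alpha2\Big(\frac12-\alpha\Big)\int fy^2\ge0 .\qedhere
\]
\end{proof}

In the following estimate the state $U$ enters only through $\cD(U)$, which the energy makes integrable in time.

\begin{prop}\label{key}
There are constants $c_1,C_1>0$ such that, for all $U,\Phi\in V^\infty$,
\begin{equation}\label{keyest}
(F'(U)\Phi,\Phi)\le-c_1\|\nabla\Phi\|_2^2+C_1\big(1+\cD(U)\big)\|\Phi\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Set $A^2=\int\eta|G\Phi|^2$. By \eqref{G} and Lemma \ref{hardy},
\begin{equation}\label{A}
\|\nabla\Phi\|_2^2+\int W|\Phi|^2\le CA^2 .
\end{equation}
Differentiate \eqref{F} with respect to $U$. The total field $\bB$ disappears from the result, since $(j\times\bB)\cdot j=0$ and $(j\times\bB)\cdot v+(v\times\bB)\cdot j=0$. We also have $\int(u\cdot\nabla v)\cdot v=0$ and
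\[
\int(u\times b)\cdot j=-\int u\cdot(b\cdot\nabla b)=\int(Du)b\cdot b .
\]
It follows that
\begin{equation}\label{lin}
(F'(U)\Phi,\Phi)=-A^2-\int\eta'(\theta)\psi\,GU\cdot G\Phi-h\int(J\times b)\cdot j+R,
\end{equation}
where
\[
R=\int\big[(J\times b)\cdot v-(Du)v\cdot v+(Du)b\cdot b\big].
\]
The second term on the right of \eqref{lin} is nonpositive by Lemma \ref{sign}.

By \eqref{W}, $|J|\le|GU|\le(\eta W/K)^{1/2}$. The Cauchy-Schwarz inequality and \eqref{H} then bound the Hall term:
\begin{equation}\label{hall}
h\Big|\int(J\times b)\cdot j\Big|\le\frac h{\sqrt K}\Big(\int W|b|^2\Big)^{\frac12}\Big(\int\eta|j|^2\Big)^{\frac12}\le\frac h{\sqrt K}\int\eta|j|^2 .
\end{equation}
Thus it is at most $(1-\delta)A^2$, where $\delta=1-h/\sqrt K>0$.

Similarly, \eqref{W} and \eqref{A} give
\[
|R|\le C\int|GU|\,|\Phi|^2\le CA\Big(\int\eta|\Phi|^2\Big)^{\frac12}.
\]
Since $\eta\le C\theta^{1/2}$, we deduce from \eqref{fix}, \eqref{coulomb} and \eqref{A} that
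\[
\int\eta|\Phi|^2\le C\|\Phi\|_2\Big(\int\theta|\Phi|^2\Big)^{\frac12}\le C\|\Phi\|_2^2+C\,\cD(U)^{\frac12}\|\Phi\|_2^{\frac32}A^{\frac12}.
\]
Therefore, by Young's inequality,
\[
|R|\le CA\|\Phi\|_2+C\,\cD(U)^{\frac14}\|\Phi\|_2^{\frac34}A^{\frac54}\le\frac\delta2A^2+C\big(1+\cD(U)^{\frac23}\big)\|\Phi\|_2^2 .
\]
Inserting these bounds in \eqref{lin} and using \eqref{A} once more, we get \eqref{keyest}.
\end{proof}

The last estimate that we need propagates regularity above $H^2$. Its proof is also given in the appendix.

\begin{lemma}\label{high}
Let $s\ge2$ and $M>0$. There are $c,C>0$, depending on $s$ and $M$, such that every $U\in V^\infty$ with $\|U\|_{H^s}\le M$ satisfies
\[
(F(U),U)_{H^{s+1}}\le C-c\|U\|_{H^{s+1}}^4 .
\]
\end{lemma}

\section{Global well-posedness}\label{global}

\subsection{A priori estimates for the Galerkin approximation}

Let $V_n\subset V^\infty$ be the closed subspace of $V$ whose elements have Fourier transforms supported in $\{|\xi|\le n\}$. The orthogonal projection $P_n$ onto $V_n$ commutes with derivatives, and all Sobolev norms are equivalent on $V_n$. Hence
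\begin{equation}\label{gal}
\partial_tU_n=P_nF(U_n),\qquad U_n(0)=P_nU_0,
\end{equation}
is an ordinary differential equation in the Hilbert space $V_n$. Its vector field is $C^1$ and bounded on bounded sets. By \eqref{en},
\begin{equation}\label{energy-n}
\|U_n(t)\|_2^2+2\int_0^t\cD(U_n(r))\,dr=\|P_nU_0\|_2^2 .
\end{equation}
The solution is therefore global. It is $C^2$ in time and $C^1$ with respect to $U_0$.

\begin{prop}\label{apriori}
Let $U_0,\tilde U_0\in V$ have norms at most $\rho$, and let $U_n,\tilde U_n$ be the corresponding solutions of \eqref{gal}. Then for $t\ge0$,
\begin{equation}\label{lip-n}
\|U_n(t)-\tilde U_n(t)\|_2\le e^{C_1(t+\rho^2)}\|U_0-\tilde U_0\|_2 .
\end{equation}
For $0<\tau<T$ and $s\ge2$,
\begin{equation}\label{smooth-n}
\sup_n\sup_{t\in[\tau,T]}\|U_n(t)\|_{H^s}\le C(s,\tau,T,\rho).
\end{equation}
If $U_0\in V^\infty$, then \eqref{smooth-n} holds for $\tau=0$, with a constant depending on $s$, $T$ and $U_0$.
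\end{prop}

\begin{proof}
\textbf{Step 1: The linearized equation.} Let $\Phi$ be a $V_n$-valued solution of $\partial_t\Phi=P_nF'(U_n)\Phi$. Proposition \ref{key} gives
\[
\frac d{dt}\|\Phi\|_2^2+2c_1\|\nabla\Phi\|_2^2\le2C_1\big(1+\cD(U_n)\big)\|\Phi\|_2^2 .
\]
By \eqref{energy-n} and Gronwall's lemma, for $0\le t_0\le t$,
\begin{equation}\label{var}
\|\Phi(t)\|_2^2+2c_1\int_{t_0}^t\|\nabla\Phi\|_2^2\,dr\le e^{2C_1(t+\rho^2)}\|\Phi(t_0)\|_2^2 .
\end{equation}
Let $U_n^\sigma$ be the solution issued from $(1-\sigma)U_0+\sigma\tilde U_0$, $0\le\sigma\le1$. This initial condition has norm at most $\rho$, so \eqref{var} applies to $\Phi=\partial_\sigma U_n^\sigma$. Integrating in $\sigma$ proves \eqref{lip-n}.

Equation \eqref{gal} is autonomous and invariant under translations. Hence \eqref{var} also applies to $\Phi=\partial_tU_n$ and to $\Phi=\partial_kU_n$, $k=1,2,3$.

\smallskip
\textbf{Step 2: The $H^2$ bound.} In this step $C=C(\tau,T,\rho)$. By \eqref{energy-n}, there is $t_1\in(0,\tau/2)$ such that $\|\nabla U_n(t_1)\|_2\le C$. Using \eqref{var} with $\Phi=\partial_kU_n$, we get
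\[
\sup_{[t_1,T]}\|\nabla U_n\|_2^2+\int_{t_1}^T\|\nabla^2U_n\|_2^2\,dr\le C .
\]
Hence there is $t_2\in(\tau/2,\tau)$ such that $\|U_n(t_2)\|_{H^2}\le C$. Lemma \ref{reg} gives $\|\partial_tU_n(t_2)\|_2\le C$. By \eqref{var} with $\Phi=\partial_tU_n$,
\[
\sup_{[t_2,T]}\|\partial_tU_n\|_2\le C .
\]
In particular $\cD(U_n)=-(\partial_tU_n,U_n)\le C$ on $[t_2,T]$. Finally, translation invariance gives
\[
\sum_k\big(F'(U_n)\partial_kU_n,\partial_kU_n\big)=-(\partial_tU_n,\Delta U_n).
\]
So Proposition \ref{key} implies, at each time in $[t_2,T]$,
\[
c_1\|\Delta U_n\|_2^2\le C_1\big(1+\cD(U_n)\big)\|\nabla U_n\|_2^2+\|\partial_tU_n\|_2\|\Delta U_n\|_2\le C+C\|\Delta U_n\|_2 .
\]
This proves \eqref{smooth-n} for $s=2$. If $U_0\in V^\infty$, the same argument applies with $t_1=t_2=0$.

\smallskip
\textbf{Step 3: Higher derivatives.} Suppose that $\|U_n\|_{H^s}\le M$ on $[t_0,T]$ for some $s\ge2$. By Lemma \ref{high}, the function $z=\|U_n\|_{H^{s+1}}^2$ satisfies $z'\le C-cz^2$ on this interval, with constants independent of $n$. Hence
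\[
z(t)\le\sqrt{C/c}+\frac1{c(t-t_0)}\qquad\text{and}\qquad z(t)\le\max\big(z(t_0),\sqrt{C/c}\big).
\]
By induction on $s$, the first bound with $t_0=\tau/2$ gives \eqref{smooth-n}. The second one with $t_0=0$ gives the last assertion.
\end{proof}

\subsection{Well-posedness of system \eqref{HM}}

\begin{theorem}\label{main}
Assume Condition {\bf (C)}, and let $\bar B\in\RR^3$. For every $U_0=(u_0,B_0)\in V$, system \eqref{HM} has a unique regular solution $U$, defined for all $t\ge0$. It satisfies the energy equality
\begin{equation}\label{energy}
\|U(t)\|_2^2+2\int_0^t\!\!\int\big(2\nu(\theta)|Du|^2+\eta(\theta)|J|^2\big)\,dx\,dr=\|U_0\|_2^2 .
\end{equation}
If $\|U_0\|_2\le\rho$ and $\|\tilde U_0\|_2\le\rho$, the corresponding solutions satisfy
\begin{align}
\|U(t)-\tilde U(t)\|_2&\le e^{C_1(t+\rho^2)}\|U_0-\tilde U_0\|_2,\qquad t\ge0,\label{lip}\\
\sup_{t\in[\tau,T]}\|U(t)\|_{H^s}&\le C(s,\tau,T,\rho),\qquad 0<\tau<T,\quad s\ge2 .\label{smooth}
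\end{align}
If $U_0\in V^\infty$, then $U\in C^1([0,\infty);V^s)$ for every $s$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Comparison of smooth functions.} Let $U,\tilde U\in C^1([t_0,T];V^2)$ take values in $V^\infty$ and be bounded by $M$ in $H^2$. Set $e=\partial_tU-F(U)$ and $\tilde e=\partial_t\tilde U-F(\tilde U)$. By Lemma \ref{temp}, $\cD\le C(M)$ on the segment joining $U(t)$ to $\tilde U(t)$. Integrating \eqref{keyest} along this segment gives
\[
\big(F(U)-F(\tilde U),U-\tilde U\big)\le C(M)\|U-\tilde U\|_2^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{compare}
\sup_{[t_0,T]}\|U-\tilde U\|_2^2\le C(M,T)\Big(\|U(t_0)-\tilde U(t_0)\|_2^2+\int_{t_0}^T\|e-\tilde e\|_2^2\,dr\Big).
\end{equation}

\smallskip
\textbf{Step 2: Smooth initial conditions.} Let $U_0\in V^\infty$ and $T>0$. By Proposition \ref{apriori} and Lemma \ref{reg}, the sequences $U_n$ and $F(U_n)$ are bounded in every $V^s$, uniformly on $[0,T]$. Hence
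\[
\|\partial_tU_n-F(U_n)\|_2=\|(I-P_n)F(U_n)\|_2\le C/n .
\]
By \eqref{compare}, $(U_n)$ is a Cauchy sequence in $C([0,T];V)$. By interpolation it converges to some $U$ in $C([0,T];V^s)$ for every $s$.

The map $F$ is continuous from $V^2$ to $(V^1)^*$. So $F(U_n)\to F(U)$ in $C([0,T];(V^1)^*)$ and, by interpolation again, in every $C([0,T];V^s)$. Thus $U\in C^1([0,T];V^s)$ for all $s$, and $\partial_tU=F(U)$. As $T$ is arbitrary, we have a global solution, which we denote by $S(t)U_0$. Letting $n\to\infty$ in \eqref{lip-n} and \eqref{smooth-n} shows that these solutions satisfy \eqref{lip} and \eqref{smooth}.

\smallskip
\textbf{Step 3: Initial conditions of finite energy.} Let $U_0\in V$. By \eqref{lip}, the sequence $S(\cdot)P_kU_0$ converges in $C([0,T];V)$ to some $U$. By \eqref{smooth}, it converges in $C([\tau,T];V^s)$ for all $s$ and all $\tau>0$. As in Step 2, $U$ is a regular solution, and it inherits \eqref{lip} and \eqref{smooth}. Identity \eqref{en} gives the energy equality on $[\tau,t]$. Letting $\tau\to0$ proves \eqref{energy}.

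\smallskip
\textbf{Step 4: Uniqueness.} Let $U$ and $\tilde U$ be two regular solutions with the same initial condition $U_0$, and let $\tau>0$. By \eqref{compare}, $U(t)=S(t-\tau)U(\tau)$ and $\tilde U(t)=S(t-\tau)\tilde U(\tau)$ for $t\ge\tau$. For small $\tau$, both $U(\tau)$ and $\tilde U(\tau)$ have norms at most $\rho=1+\|U_0\|_2$. Hence
\[
\|U(t)-\tilde U(t)\|_2\le e^{C_1(t+\rho^2)}\|U(\tau)-\tilde U(\tau)\|_2 .
\]
The right hand side tends to $0$ with $\tau$, so $U=\tilde U$.
\end{proof}

\subsection{Examples}\label{examples}

Denote the physical temperature by $\vartheta$ and its value at infinity by $\vartheta_\infty$. Suppose that the resistivity is $\eta_1\vartheta^a$, that the viscosity is proportional to it, and that the heat flux is $-\kappa_1\vartheta^\beta\nabla\vartheta$ with $\beta>-1$. The Kirchhoff transform $\theta=\kappa_1\vartheta^{1+\beta}/(1+\beta)$ leads to \eqref{HM} with $\alpha=a/(1+\beta)$. Condition {\bf (C)} becomes
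\[
2a\le1+\beta\le3a,\qquad \kappa_1h^2<a\,\eta_1^3\,\vartheta_\infty^{3a-1-\beta}.
\]

\noindent\textbf{Example 1.} For collisions between hard spheres, the transport coefficients are proportional to $\sqrt\vartheta$. Then $a=\beta=\frac12$, and $\alpha$ is the endpoint $\frac13$. Theorem \ref{main} applies at every ambient temperature provided $2\kappa_1h^2<\eta_1^3$.

\smallskip
\noindent\textbf{Example 2.} Let the conductivity be constant and let $\frac13<a\le\frac12$. Theorem \ref{main} then applies for every Hall constant, as soon as $\vartheta_\infty^{3a-1}>\kappa_1h^2/(a\eta_1^3)$. This threshold is independent of the initial velocity and magnetic field.

\section{Electron magnetohydrodynamics}\label{electron}

When the ions are at rest, the model reduces to
\begin{equation}\label{EM}
\partial_tB+\curl\big(\eta(\theta)J+h\,J\times\bB\big)=0,\qquad \dv B=0,\qquad -\Delta\theta=\eta(\theta)|J|^2,
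\end{equation}
with $\theta\to\theta_\infty$ at infinity. We write it as $\partial_tB=F_e(B)$, where $F_e$ is given by \eqref{F} with $u=v=0$, and we define regular solutions as before.

\begin{theorem}\label{contraction}
Assume Condition {\bf (C)}. For every divergence-free $B_0\in L^2$, system \eqref{EM} has a unique global regular solution. Any two such solutions satisfy
\[
\|B(t)-\tilde B(t)\|_2\le\|B_0-\tilde B_0\|_2,\qquad t\ge0 .
\]
The norms $\|\nabla B(t)\|_2$ and $\|\partial_tB(t)\|_2$ are nonincreasing on $(0,\infty)$, and
\[
\|\nabla B(t)\|_2^2\le\frac{\|B_0\|_2^2}{2\eta(\theta_\infty)\,t}.
\]
\end{theorem}

\begin{proof}
The results of section \ref{setting} apply to pairs of the form $(0,B)$ and $(0,b)$. For these the term $R$ in \eqref{lin} vanishes. Lemma \ref{sign} and \eqref{hall} give
\[
(F_e'(B)b,b)\le-\Big(1-\frac h{\sqrt K}\Big)\int\eta|\curl b|^2,
\]
which is \eqref{keyest} with $C_1=0$. The proofs of section \ref{global} now apply in the space of such pairs, and \eqref{lip} becomes the contraction property. Applying it to the translates of $B$ in space and in time gives the monotonicity of the two norms. Finally, the energy equality yields $2\eta(\theta_\infty)\int_0^t\|\nabla B\|_2^2\,dr\le\|B_0\|_2^2$, and the last bound follows.
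\end{proof}

The lower bound on $\alpha$ and some restriction on $h$ are both necessary for this contraction property, even if a factor $e^{\omega t}$ is allowed in the differential inequality. The next result is only about stability and does not assert that solutions blow up.

\begin{prop}\label{sharp}
Fix $\eta_0$ and $\theta_\infty$. Suppose either that $0\le\alpha<\frac13$ and $h>0$, or that $\frac13\le\alpha<1$ and $h$ is large enough. Then there is no $\omega\in\RR$ such that
\begin{equation}\label{omega}
\big(F_e(B)-F_e(\tilde B),B-\tilde B\big)\le\omega\|B-\tilde B\|_2^2
\end{equation}
for all divergence-free $B,\tilde B\in C_c^\infty$.
\end{prop}

\begin{proof}
Let $g\in C_c^\infty(\RR^3)$ be radial and nonzero, and let $b=g\,(-x_2,x_1,0)$. This field is divergence-free, and $b\cdot\nabla b=-g^2(x_1,x_2,0)$ is not a gradient. Hence $E=\curl(b\times\curl b)\ne0$.

For $\Lambda\ge1$, take $\tilde B=-\Lambda E$ and $B=\tilde B+\Lambda b$. The Hall term contributes
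\[
-h\Lambda^2\int(\curl\tilde B\times b)\cdot\curl b=-h\Lambda^2\int\tilde B\cdot E=h\Lambda^3\|E\|_2^2
\]
to the left hand side of \eqref{omega}. By Lemma \ref{temp}, both resistivities are at most $C\Lambda^{2\alpha/(1-\alpha)}$. So the Ohmic terms contribute at least $-C\Lambda^{2/(1-\alpha)}$, with $C$ independent of $h$. The left hand side of \eqref{omega} is therefore positive for large $\Lambda$ if $\alpha<\frac13$ and $h>0$. It is also positive for $\Lambda=1$ if $h$ is large.

Now replace $B$ and $\tilde B$ by $B(\lambda\,\cdot)$ and $\tilde B(\lambda\,\cdot)$. The temperatures are rescaled in the same way. The left hand side of \eqref{omega} is multiplied by $\lambda^{-1}$ and the right hand side by $\lambda^{-3}$. Hence \eqref{omega} fails for large $\lambda$.
\end{proof}

\section{Appendix}

In this appendix, constants depend also on $s$ and $M$. Since $J\times\bB=\bB\cdot\nabla B-\frac12\nabla|\bB|^2$, an integration by parts gives
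\begin{equation}\label{q}
Q(U,\Phi)=\int q(U):\nabla\Phi,
\end{equation}
where the entries of $q$ are polynomials of degree at most two that vanish at $0$.

\subsection{Regularity of the temperature (Lemma \ref{reg})}

Let $g=|GU|^2$ and $f=\eta g$. By Lemma \ref{temp}, $\|\theta\|_\infty\le C$. Since $GU$ is bounded in $H^1\subset L^6$, the functions $g$ and $f$ are bounded in $L^1\cap L^3$. Hence $\|\nabla\theta\|_{H^1}\le C$, and \eqref{comp} gives
\begin{equation}\label{eta1}
\|\nabla\eta\|_{H^1}\le C .
\end{equation}
Next,
\[
\|\nabla^3\theta\|_2=\|\nabla f\|_2\le C\big(\|GU\|_\infty\|\nabla GU\|_2+\|\nabla\eta\|_6\|g\|_3\big)\le C\big(1+\|\nabla U\|_\infty\big).
\]
Together with \eqref{comp}, this is the first estimate for $s=2$.

If $s\ge3$, then $g$ is bounded in $H^{s-1}\cap L^\infty$. Suppose that $\|\nabla\eta\|_{H^k}\le C$ for some $k$ with $1\le k\le s-1$. Then \eqref{prod} gives $\|f\|_{H^k}\le C$, so $\|\nabla\theta\|_{H^{k+1}}\le C$. By \eqref{comp}, $\|\nabla\eta\|_{H^{k+1}}\le C$. Starting from \eqref{eta1}, we reach $\|\nabla\eta\|_{H^s}\le C$.

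By \eqref{F} and \eqref{q},
\[
\|F(U)\|_{H^{s-2}}\le C\big(\|\eta\,GU\|_{H^{s-1}}+\|J\times\bB\|_{H^{s-1}}+\|q(U)\|_{H^{s-1}}\big).
\]
For $s=2$ the right hand side is bounded thanks to \eqref{eta1} and the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$. For $s\ge3$ it is bounded by \eqref{prod}. \qed

\subsection{The higher order energy estimate (Lemma \ref{high})}

Set $Y=1+\|U\|_{H^{s+2}}$. Interpolation, Agmon's inequality and Lemma \ref{reg} give
\begin{equation}\label{interp}
\begin{gathered}
\|U\|_{H^{s+1}}\le CY^{1/2},\qquad \|\nabla U\|_\infty\le C\|U\|_{H^2}^{1/2}\|U\|_{H^3}^{1/2}\le CY^{1/4},\\
\|\nabla\eta\|_\infty+\|\nabla\eta\|_{H^s}\le CY^{1/4}.
\end{gathered}
\end{equation}
Let $|\gamma|\le s+1$. Since $(\partial^\gamma J\times\bB)\cdot\partial^\gamma J=0$, we have
\begin{align*}
(\partial^\gamma F(U),\partial^\gamma U)={}&-\int\eta|\partial^\gamma GU|^2-\int\big[\partial^\gamma(\eta\,GU)-\eta\,\partial^\gamma GU\big]\cdot\partial^\gamma GU\\
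&-h\int\big[\partial^\gamma(J\times B)-\partial^\gamma J\times B\big]\cdot\partial^\gamma J+\int\partial^\gamma q(U):\nabla\partial^\gamma U .
\end{align*}
By \eqref{comm} with $k=s+1$ and by \eqref{interp}, both brackets have $L^2$ norm at most $CY^{3/4}$. By \eqref{prod}, $\|\partial^\gamma q(U)\|_2\le CY^{1/2}$. In each of the last three integrals, the remaining factor has $L^2$ norm at most $CY$. Moreover, \eqref{G} gives
\[
\sum_{|\gamma|\le s+1}\int\eta|\partial^\gamma GU|^2\ge c\|\nabla U\|_{H^{s+1}}^2\ge cY^2-C .
\]
Summing over $\gamma$, we obtain
\[
(F(U),U)_{H^{s+1}}\le-cY^2+CY^{7/4}\le-\frac c2Y^2+C .
\]
The lemma follows, since $\|U\|_{H^{s+1}}^4\le CY^2$ by \eqref{interp}. \qed

\end{document}
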